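# Exact statistics of Network Geometry with Fractional Flavor: Bose–Fermi mixing and a Fermi edge for faces of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network Geometry with Flavor is a model of growing $d$-dimensional simplicial complexes whose nodes carry random energies. For fractional flavor $s=-1/m$, Cinardi, Rapisarda and Bianconi predicted that the mean generalized degree follows the Fermi–Dirac distribution on $(d-1)$-faces and the Bose–Einstein distribution on all lower faces. Here we compute this mean rigorously, for every flavor and every face dimension, from the ground state of a self-adjoint $d$-body operator. The Fermi–Dirac law is exact, but the Bose–Einstein law is not: for nodes it violates a sum rule at every $\beta>0$. For $d=2$ and fractional flavor, the true law of the nodes is one Bose–Einstein term plus a positive superposition of Fermi–Dirac terms. At low temperature, for $s=-1/m$ and continuous energies, faces of all dimensions develop a sharp edge at one common Fermi energy. For $d=2$ we find this energy and the limiting degree profile in closed form.

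## 1. Introduction

Quantum statistics entered network theory through two growing trees. The Bianconi–Barabási model maps onto a Bose gas [1], a mapping later made rigorous [2,3]. A Cayley tree growing at finite temperature obeys the Fermi–Dirac distribution and reduces to invasion percolation at zero temperature [4].

Network Geometry with Flavor (NGF) extends these models to simplicial complexes [5–7]. Its central prediction is that faces of different dimension in the same complex obey different quantum statistics. Cinardi, Rapisarda and Bianconi [8] treated the fractional flavors $s=-1/m$ with $m\ge2$. They obtained the Fermi–Dirac distribution for $(d-1)$-faces and the Bose–Einstein distribution for all the others. These derivations assume that a stationary state exists. They also replace the energies of the nodes surrounding a face by a single chemical potential.

The closest rigorous work is by Fountoulakis, Iyer, Mailler and Sulzbach [9], who allow general fitness functions. For NGF they prove convergence of the partition function and of the node degree distribution in two situations. The first is $s\in\{0,-1\}$ with finitely many energy levels. The second is $s=0$ with bounded energies and $\beta<(d-1)^{-1}\ln(1+1/d)$. Their limit is expressed through an auxiliary process describing the star of a node. Related trees with neighbour-dependent fitness are studied in [10]. These works do not cover fractional flavor, and to our knowledge the exactness of the Bose–Einstein law has not been decided for it.

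In this paper we find the exact statistics and show how they differ from the prediction. The key observation is that the mean evolution of NGF is similar to a self-adjoint one. This allows us to borrow tools from many-body quantum mechanics: the variational principle, and the splitting into connected and disconnected terms behind the Hunziker–van Winter–Zhislin theorem [11]. We combine them with the continuous-time embedding of Athreya and Karlin [12] and with the star process of [9].

## 2. Simplicial complexes and their generalized degrees

A $\delta$-simplex is a set of $\delta+1$ nodes, and its faces are its nonempty subsets. We consider complexes made of $d$-simplices and their faces, with $d\ge2$.

The *generalized degree* $k_{d,\delta}(\alpha)$ of a $\delta$-face $\alpha$ counts the $d$-simplices that contain it. The *incidence number* of a $(d-1)$-face is $n_\alpha=k_{d,d-1}(\alpha)-1$.

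## 3. Network Geometry with Flavor

### 3.1 Energy, fitness and evolution

Node energies are independent with law $g$. We assume that $g$ is not a point mass and that its support is bounded below, and we shift the minimum of the support to $0$. The energy $\epsilon_\alpha$ of a face is the sum of the energies of its nodes. Its fitness is $\eta_\alpha=e^{-\beta\epsilon_\alpha}$, with $\beta>0$.

The flavor is either $s=-1/m$ with an integer $m\ge1$, or any $s\ge0$. The complex starts at $t=1$ from one $d$-simplex. At each step a new node is joined to a $(d-1)$-face $\alpha$ chosen with probability

$$\frac{\eta_\alpha(1+sn_\alpha)}{Z(t)},\qquad Z(t)=\sum_{\alpha'}\eta_{\alpha'}(1+sn_{\alpha'}).$$

### 3.2 The self-consistent prediction

Let $n_B(\epsilon;\mu)=1/(e^{\beta(\epsilon-\mu)}-1)$ and $n_F(\epsilon;\mu)=1/(e^{\beta(\epsilon-\mu)}+1)$. For $\delta\le d-2$ with $d-\delta-1+s>0$, the prediction of [7,8] is

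$$\langle k_{d,\delta}-1|\epsilon\rangle=A_\delta\,n_B(\epsilon;\mu_{d,\delta}),\qquad A_\delta=\frac{d-\delta}{d-\delta-1+s}.\tag{1}$$

The same chemical potential is predicted to govern the growth of individual faces, through $k_{d,\delta}(\alpha)\propto t^{\,e^{-\beta(\epsilon_\alpha-\mu_{d,\delta})}}$.

The mean of $k_{d,0}-1$ over all nodes tends to $d$. Equation (1) can meet this sum rule with a negative chemical potential exactly when

$$\int\frac{g(d\epsilon)}{e^{\beta\epsilon}-1}>d-1+s.\tag{2}$$

**We assume (2) throughout.** It holds for every $g$ when $\beta$ is small. It holds for every $\beta$ if $g$ has an atom at $0$, or a density bounded below near $0$.

## 4. Network Geometry with Flavor and $\beta>0$

### 4.1 Main results

Consider functions of $r$ energies $\epsilon_1,\dots,\epsilon_r\ge0$. Unmarked integrals, the scalar product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ refer to $g^{\otimes r}$. Let $E_i$ integrate out $\epsilon_i$, and let $\eta$ be multiplication by $e^{-\beta(\epsilon_1+\dots+\epsilon_r)}$. Define

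$$\Sigma_r=\sum_{i=1}^rE_i,\qquad B_r=\Sigma_r+s,\qquad M_r=\eta B_r,\qquad H_r=\eta^{1/2}B_r\,\eta^{1/2}.$$

The operator $H_r$ is bounded and self-adjoint. Let $\lambda_r$ be the top of its spectrum, with $\lambda_0=s$.

We will show that $M_d\psi=\lambda_d\psi$ has a unique bounded positive solution with $\int\psi=1$, and that this solution is symmetric. Let $\psi_j$ be its marginal on $j$ variables, with $\psi_0=1$. Let $p_j$ be the law of $\epsilon_1+\dots+\epsilon_j$ under $\psi_j\,g^{\otimes j}$.

**Theorem 1.** *The following statements hold almost surely.*

*(a) $Z(t)/t\to\lambda_d$.*

*(b) Fix $0\le\delta\le d-1$ and a Borel set $U$ with $(p_\delta*g)(U)>0$. The average of $k_{d,\delta}-1$ over the $\delta$-faces with energy in $U$ converges to $\frac{d-\delta}{\delta+1}\,p_{\delta+1}(U)/(p_\delta*g)(U)$. Thus the exact value of $\langle k_{d,\delta}-1|\epsilon\rangle$ is*

$$\bar n_\delta(\epsilon)=\frac{d-\delta}{\delta+1}\,\frac{dp_{\delta+1}}{d(p_\delta*g)}(\epsilon).\tag{3}$$

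*(c) If $\delta\le d-2$ and $d-\delta-1+s>0$, then for each $\delta$-face the ratio $k_{d,\delta}(\alpha)/t^{\eta_\alpha\lambda_{d-\delta-1}/\lambda_d}$ has a finite positive limit.*

Part (c) confirms the predicted growth law and identifies its chemical potential:

$$e^{\beta\mu_{d,\delta}}=\lambda_{d-\delta-1}/\lambda_d.\tag{4}$$

For nodes, (3) reads $\bar n_0=d\,\psi_1$. For $(d-1)$-faces, write the eigenvalue equation as

$$\psi=w(\epsilon_1+\dots+\epsilon_d)\,\Sigma_d\psi,\qquad w(\epsilon)=\frac1{\lambda_de^{\beta\epsilon}-s}.\tag{5}$$

Then (3) gives $\bar n_{d-1}=w$. For $s=-1/m$ this equals $m\,n_F(\epsilon;\mu_{d,d-1})$, where $e^{\beta\mu_{d,d-1}}=1/(m\lambda_d)$. This proves the Fermi–Dirac law of [8].

### 4.2 Ground state and chemical potentials

The $E_i$ are commuting orthogonal projections. Hence $B_r\le r+s$, and the eigenvalue $r+s$ belongs only to the constants. By the definition of $\lambda_r$,

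$$(f,B_rf)\le\lambda_r\,(f,\eta^{-1}f)\tag{6}$$

whenever $\int f^2/\eta<\infty$.

Taking $f$ to be the indicator of a large cube shows that $\lambda_r>0$ if $r+s>0$. Otherwise $\lambda_r\le0$. Since $H_r\ge e^{-\beta\epsilon_r}H_{r-1}$ and $0$ is in the support of $g$, we also have $\lambda_r\ge\lambda_{r-1}$. We write $\lambda_r^+=\max(\lambda_r,0)$.

We use the Perron–Frobenius theorem in the following form [11, Theorem XIII.43]. Let $K\ge0$ be a bounded operator on $L^2$ that preserves nonnegative functions, and suppose some power of $K$ makes every nonzero one almost everywhere positive. If $\|K\|$ is an eigenvalue, then it is simple and has an almost everywhere positive eigenfunction.

**Lemma 1.** *(a) For every $a>\lambda_r^+$ we have $\|e^{\tau M_r}\|\le Ce^{a\tau}$, both on $L^2$ and on bounded functions.*

*(b) Let $r\ge1$ and $\lambda_r>\lambda_{r-1}^+$. Then $\lambda_r$ is a simple isolated eigenvalue of $H_r$. There is a bounded, symmetric, positive $\psi$ with $M_r\psi=\lambda_r\psi$, and a number $b<\lambda_r$, such that*

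$$\|e^{\tau M_r}f-e^{\lambda_r\tau}\pi(f)\psi\|_\infty\le Ce^{b\tau}\|f\|_\infty,\qquad \pi(f)=\frac{\int f\psi/\eta}{\int\psi^2/\eta}.\tag{7}$$

*Proof.* We drop the index $r$. Comparing power series gives

$$e^{\tau M}=1+\int_0^\tau\eta^{1/2}e^{uH}\eta^{1/2}B\,du,\qquad e^{\tau H}=1+\int_0^\tau\eta^{1/2}Be^{uM}\eta^{1/2}du.\tag{8}$$

The first identity proves (a) on $L^2$. For the rest we use induction on $r$, the case $r=0$ being trivial.

For $V\subset\{1,\dots,r\}$ put $M_V=\eta(s+\sum_{i\in V}E_i)$ and $E_V=\prod_{i\in V}E_i$. When the variables outside $V$ are frozen, $M_V=cM_{|V|}$ with $0<c\le1$. So for proper subsets $V$ and any $a>\lambda_{r-1}^+$, we have $\|e^{\tau M_V}\|\le Ce^{a\tau}$ in both norms.

Expand $e^{\tau M}$ in a Dyson series around $s\eta$. Each term preserves positivity and is labelled by a word in the indices $i$. Cut each word where the last missing index first appears. This gives

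$$e^{\tau M}=D_\tau+\int_0^\tau I_u\,e^{(\tau-u)M}du.\tag{9}$$

Here $D_\tau$ collects the words that omit some index. It is dominated by $\sum_{|V|=r-1}e^{\tau M_V}$, so $\|D_\tau\|\le Ce^{a\tau}$ in both norms.

The operator $I_u$ is a sum over orderings $(i_1,\dots,i_r)$, and an integral over $u_0+\dots+u_{r-1}=u$, of

$$e^{u_0M_{V_0}}\eta E_{i_1}\;e^{u_1M_{V_1}}\eta E_{i_2}\cdots e^{u_{r-1}M_{V_{r-1}}}\eta E_{i_r},\qquad V_l=\{i_1,\dots,i_l\}.$$

The operator $e^{uM_V}\eta$ is self-adjoint in the variables of $V$. For $h\ge0$ and proper $V$ this yields

$$E_V\big[e^{uM_V}(\eta h)\big]=E_V\big[h\;e^{uM_V}(\eta)\big]\le Ce^{au}E_Vh.$$

Apply this inequality from left to right, and absorb powers of $u$ by increasing $a$ slightly. We obtain

$$\|I_uf\|_\infty\le Ce^{au}\int|f|.\tag{10}$$

Equations (9) and (10) transfer the $L^2$ bound to the supremum norm, which proves (a).

By (10), $I_u$ has a bounded kernel, so $e^{\tau M}-D_\tau$ is compact on $L^2$. By the second identity in (8), $e^{\tau H}$ is then a compact operator plus one of norm at most $Ce^{a\tau}$. Hence the essential spectrum of $H$ lies in $(-\infty,\lambda_{r-1}^+]$, and $\lambda_r$ is an isolated eigenvalue.

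The operator $H+|s|$ preserves positivity. Its $r$-th power dominates $\prod_i\eta^{1/2}E_i\eta^{1/2}$, which has a positive kernel. So $\lambda_r$ is simple, with an eigenfunction $v>0$.

Put $\psi=\eta^{1/2}v$. The first identity in (8) gives (7) in $L^2$. Inserting this estimate in (9) gives (7) in the supremum norm, with $\psi$ replaced by $\int_0^\infty e^{-\lambda_ru}I_u\psi\,du$.

This last function is bounded, everywhere positive, and equal to $\psi$ almost everywhere. It is the uniform limit of $e^{-\lambda_r\tau}e^{\tau M}1/\pi(1)$. It is therefore symmetric and solves the eigenvalue equation everywhere. ∎

**Lemma 2.** *We have $\lambda_r>\lambda_{r-1}^+$ for every $1\le r\le d$ with $r+s>0$. If $d-1+s>0$, then also*

$$\int n_B(\epsilon;\mu_{d,0})\,g(d\epsilon)<d-1+s.\tag{11}$$

*Proof.* We pass from $r$ to $r+1$, for $0\le r\le d-1$. If $r+s\le0$, then $\lambda_r^+=0$ and there is nothing to prove.

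Otherwise $\theta=\lambda_r>0$. By induction and Lemma 1 there is $\varphi>0$ with $B_r\varphi=\theta\varphi/\eta$ and $\int\varphi^2/\eta=1$. For $r=0$ we take $\varphi=1$.

Fix $\lambda>\lambda_{r+1}$ and put $h(\epsilon)=1/(\lambda e^{\beta\epsilon}-\theta)$. Inequality (6), applied to $h\otimes\varphi$ in $r+1$ variables, gives

$$\Big(\int h\Big)^2\|\varphi\|^2\le\int(\lambda e^{\beta\epsilon}-\theta)h^2=\int h.$$

Now use $\theta=(\varphi,B_r\varphi)$ and let $\lambda\downarrow\lambda_{r+1}$:

$$\int\frac{g(d\epsilon)}{(\lambda_{r+1}/\lambda_r)e^{\beta\epsilon}-1}\le\frac{(\varphi,B_r\varphi)}{\|\varphi\|^2}\le r+s.$$

If $\lambda_{r+1}=\lambda_r$, this contradicts (2). For $r\ge1$ the function $\varphi$ is not constant, because $\eta$ is not. The last inequality is then strict, and $r=d-1$ gives (11). ∎

### 4.3 Martingale approach

*Proof of Theorem 1.* Let each $(d-1)$-face receive new nodes at rate $\eta_\alpha(1+sn_\alpha)$ in a continuous time $\tau$. The sequence of complexes visited is the NGF. We list the node energies of each $(d-1)$-face as a vector $\boldsymbol\epsilon_\alpha$, and let a new node take the position of the node it replaces.

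Write $\lambda=\lambda_d$ and $M=M_d$. For bounded $f$ put

$$W_\tau(f)=\sum_\alpha(1+sn_\alpha)f(\boldsymbol\epsilon_\alpha).$$

This process has drift $W_\tau(Mf)$. Its jumps have size at most $(d+|s|)\|f\|_\infty$ and occur at total rate $W_\tau(\eta)\le W_\tau(1)$. Since $W_\tau(1)$ is affine in the number of jumps, that number is dominated by a linear birth process and has all moments.

It follows that $u\mapsto W_u(e^{(\tau-u)M}f)$ is a martingale on $[0,\tau]$. By (7) we get $\mathbb EW_\tau(1)\le Ce^{\lambda\tau}$, and then

$$\operatorname{Var}W_\tau(f)\le C\int_0^\tau e^{\lambda u}\,\|e^{(\tau-u)M}f\|_\infty^2\,du.$$

The same jump estimate shows that the martingale $e^{-\lambda\tau}W_\tau(\psi)$ converges in $L^2$ to a limit $\xi\ge0$, with error $O(e^{-\lambda\tau/2})$. Apply the variance bound and (7) to $f-\pi(f)\psi$. This shows that $e^{-\lambda\tau}W_\tau(f)\to\xi\,\pi(f)$ in $L^2$, exponentially fast.

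Let $F\ge0$ be a bounded function of $d+1$ energies. Let $N_\tau(F)$ be the sum, over all jumps up to time $\tau$, of $F$ evaluated at the chosen face and the new node. Its compensator is $\int_0^\tau W_u(\eta E_{d+1}F)\,du$, and the difference has variance $O(e^{\lambda\tau})$. Therefore

$$e^{-\lambda\tau}N_\tau(F)\to c\,\xi\int F\psi\tag{12}$$

in $L^2$, exponentially fast, where $c>0$ does not depend on $F$. The Borel–Cantelli lemma gives almost sure convergence along every arithmetic sequence of times. Since $N_\tau(F)$ is monotone in $\tau$, (12) holds almost surely.

We next show that $\xi>0$ almost surely. The descendants of a newly created face with energies $\boldsymbol\epsilon$ have their own limit, with mean $\psi(\boldsymbol\epsilon)$ and uniformly bounded second moment. That limit is positive with probability at least $\psi(\boldsymbol\epsilon)^2/C$.

Follow a line of faces as follows. Wait for the first attachment to the current face, then move to the new face in which position $1,2,\dots,d,1,\dots$ has been replaced, in cyclic order. After each block of $d$ moves the energies are a fresh sample from $g^{\otimes d}$. So along these stopping times the conditional probability of $\{\xi>0\}$ almost surely does not tend to $0$. Lévy's zero–one law gives $\xi>0$.

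Consequently $N_\tau(F)/N_\tau(1)\to\int F\psi$, and by linearity this holds for all bounded $F$.

For (a), take $F$ to be the increment of $Z$. The limit is $\int\psi B_d\eta=\int\eta B_d\psi=\lambda$.

For (b), each step creates $\binom d\delta$ new $\delta$-faces, each made of the new node and $\delta$ nodes of the chosen face. The step also raises by one the degrees of the $\binom d{\delta+1}$ old $\delta$-faces inside the chosen face. Per step, the number of $\delta$-faces with energy in $U$ therefore tends to $\binom d\delta(p_\delta*g)(U)$. Their total $k_{d,\delta}-1$ per step tends to $\binom d{\delta+1}p_{\delta+1}(U)$. Dividing gives (b).

For (c), the $(d-1)$-faces containing $\alpha$ evolve as the same process in $r=d-\delta-1$ variables, with all rates multiplied by $\eta_\alpha$. By Lemma 2, the argument above applies to that process. Hence $k_{d,\delta}(\alpha)\sim\xi'e^{\eta_\alpha\lambda_r\tau}$ with $0<\xi'<\infty$, while $t\sim c\,\xi e^{\lambda\tau}$. ∎

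## 5. Deviations from the Bose–Einstein statistics

### 5.1 Main results

**Theorem 2.** *Let $\delta\le d-2$ and $r=d-\delta-1$, with $r+s>0$. Let $\mu_{d,\delta}$ be given by (4).*

*(a) For nodes, at every $\beta$,*

$$A_0\int n_B(\epsilon;\mu_{d,0})\,g(d\epsilon)<d=\int\bar n_0(\epsilon)\,g(d\epsilon).$$

*So (1) is false. If $g$ has infinite support, (1) is also false for every other value of the chemical potential.*

*(b) Let $g$ have bounded support and variance $\sigma^2$. As $\beta\to0$, uniformly in $\epsilon$,*

$$\bar n_\delta(\epsilon)=A_\delta\,n_B(\epsilon;\mu_{d,\delta})\left[1+(d+s)\,r\,\sigma^2\beta^2+O(\beta^3)\right].\tag{13}$$

*Moreover, (1) fails for all $\beta$ in the range (2), except possibly at isolated values.*

To order $\beta^2$, the correction in (13) can be absorbed by shifting the chemical potential. This may explain the good numerical agreement reported in [8] at small $\beta$.

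The next result describes what replaces (1) for nodes.

**Theorem 3.** *There is a finite signed measure $\varrho$ on the spectrum of $H_{d-1}$ such that*

$$\bar n_0(\epsilon)=\int\frac{\varrho(d\theta)}{\lambda_de^{\beta\epsilon}-\theta}.\tag{14}$$

*For $d=2$ and $s=-1/m$ with $m\ge2$, the measure $\varrho$ is positive, and*

$$\bar n_0(\epsilon)=\frac{a}{\lambda_2e^{\beta\epsilon}-\lambda_1}+\int_{(0,1/m]}\frac{\varrho_F(d\theta)}{\lambda_2e^{\beta\epsilon}+\theta},\tag{15}$$

*with $a>0$ and a nonzero positive measure $\varrho_F$. If in this case $g$ has at least three points in its support, then no single Bose–Einstein, Boltzmann or Fermi–Dirac law equals $\bar n_0$, whatever its amplitude and chemical potential.*

In (14), positive, zero and negative values of $\theta$ contribute Bose–Einstein, Boltzmann and Fermi–Dirac terms respectively. The prediction (1) retains only one term.

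### 5.2 Spectral approach

Put $r=d-1$, fix $\epsilon_1=\epsilon$, and let $z=\lambda_de^{\beta\epsilon}$, so that $z>\lambda_r^+$. In the remaining $r$ variables, the eigenvalue equation reads $(z-M_r)\psi(\epsilon,\cdot)=\eta\,\psi_r$. Solving it and integrating gives

$$\psi_1(\epsilon)=\big(\eta^{1/2},(z-H_r)^{-1}\eta^{1/2}\psi_r\big).\tag{16}$$

Let $P$ be the spectral resolution of $H_r$. Then (16) is (14), with $\varrho(d\theta)=d\,(\eta^{1/2},P(d\theta)\eta^{1/2}\psi_r)$. If $r+s>0$, the ground state of $H_r$ is positive, so $\varrho(\{\lambda_r\})>0$.

*Proof of Theorem 2(a).* The inequality is (11) multiplied by $A_0$.

Now let $g$ have infinite support, and suppose that $\bar n_0=A_0\theta_0/(z-\theta_0)$ almost everywhere for some $\theta_0>0$. Put $x=e^{-\beta\epsilon}$. Then $(\lambda_d-\theta_0x)\,\bar n_0=A_0\theta_0x$ on an infinite subset of $[0,1]$.

By (14), both sides are analytic in $x$ near $[0,1]$, so they agree identically. Uniqueness of Stieltjes transforms shows that $\varrho$ is a point mass at $\theta_0$. Since $\varrho(\{\lambda_r\})>0$, we get $\theta_0=\lambda_r$, which the inequality excludes. ∎

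### 5.3 Positivity in two dimensions

*Proof of the rest of Theorem 3.* Write $\lambda=\lambda_2$, $H=H_1$ and $y=e^{-\beta\epsilon}$. Then

$$Hf=\sqrt y\,(\sqrt y,f)-yf/m.$$

This is a positive rank-one perturbation of $-y/m$, so its spectrum lies in $[-1/m,0]\cup\{\lambda_1\}$. For $\theta'$ in the spectrum put

$$f_{\theta'}=\frac{y^{3/2}}{\lambda-\theta'y},\qquad J(\theta')=\int\frac{y}{\lambda-\theta'y}>0.$$

Direct substitution gives $(\lambda/m+\theta'H)f_{\theta'}=(\lambda J(\theta')-H)\sqrt y$. Hence

$$f_{\theta'}=R(H,\theta')\sqrt y,\qquad R(\theta,\theta')=\frac{\lambda J(\theta')-\theta}{\lambda/m+\theta\theta'}.$$

On the spectrum the denominator is at least $(\lambda-\lambda_1)/m>0$, so $R>0$ for $\theta\le0$. Also $R(\lambda_1,\theta')=(v,f_{\theta'})/(v,\sqrt y)>0$, where $v$ is the ground state of $H$. Thus $R$ is strictly positive.

Let $\varrho_0$ be the spectral measure of $\sqrt y$. For a finite signed measure $\nu$ on the spectrum, define

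$$h_\nu(\epsilon)=\int\frac{\nu(d\theta)}{\lambda e^{\beta\epsilon}-\theta},\qquad(\mathcal R\nu)(d\theta)=\varrho_0(d\theta)\int R(\theta,\theta')\,\nu(d\theta').$$

Then $\sqrt y\,h_\nu=\int f_{\theta'}\,\nu(d\theta')$, so $(\sqrt y,P(d\theta)\sqrt y\,h_\nu)=(\mathcal R\nu)(d\theta)$. Since $2\psi_1=h_\varrho$, the definition of $\varrho$ gives $\varrho=\mathcal R\varrho$. In particular $\mathcal R|\varrho|\ge|\varrho|$.

Define $Th(\epsilon)=(\sqrt y,(\lambda e^{\beta\epsilon}-H)^{-1}\sqrt y\,h)$. Then $Th_\nu=h_{\mathcal R\nu}$ and $T\psi_1=\psi_1$. The rank-one resolvent formula gives

$$Th(\epsilon)=\frac1{c(\epsilon)}\int w(\epsilon+\epsilon')h(\epsilon')\,g(d\epsilon'),\qquad c(\epsilon)=1-\int w(\epsilon+\epsilon')\,g(d\epsilon').$$

Here $c>0$, because $\lambda e^{\beta\epsilon}>\lambda_1$. So $T$ is symmetric with respect to the measure $c\,g$, and $\int c\,\psi_1(Th-h)=0$ for every bounded $h$.

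Take $h=h_{|\varrho|}$. The function $Th-h$ is the transform of the nonnegative measure $\mathcal R|\varrho|-|\varrho|$, so this measure must vanish. Thus $\mathcal R|\varrho|=|\mathcal R\varrho|$. As $R>0$, the measure $\varrho$ has one sign, and that sign is positive because $h_\varrho>0$. From $\varrho=\mathcal R\varrho$ it follows that $\varrho$ has a strictly positive density with respect to $\varrho_0$.

The measure $\varrho_0$ charges $\lambda_1$. It is not concentrated there, because $y$ is not constant and so $\sqrt y$ is not an eigenvector.

It also has no atom at $0$. Indeed, $Hf=0$ means $\sqrt yf=m(\sqrt y,f)$, and integrating forces $f=0$ when $m\ge2$. This proves (15).

Finally put $\Phi(y)=\bar n_0/y=\int\varrho(d\theta)/(\lambda-\theta y)$. Since $\varrho$ is positive and not a point mass, the Cauchy–Schwarz inequality gives $2\Phi'^2<\Phi\Phi''$. So $y/\bar n_0$ is strictly concave in $y$. For any single Bose–Einstein, Boltzmann or Fermi–Dirac law this ratio is affine, and the two cannot agree at three points. ∎

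### 5.4 High temperature

*Proof of Theorem 2(b).* For bounded energies, $M_r$ is an analytic family in $\beta$ of operators on bounded functions. Its leading eigenvalue is simple and isolated at $\beta=0$, where $M_r=B_r$. By (7), the same holds throughout the interval of $\beta$ defined by (2). Hence $\lambda_r$, $\lambda_d$ and $\psi$ are analytic on that interval and at $\beta=0$ [13, Chapter VII].

A common shift of the node energies changes neither side of (13), so we give them mean zero. Put

$$j=\delta+1,\qquad\Lambda=d+s,\qquad\gamma=\Lambda(\Lambda-\tfrac12),\qquad\mathcal E=\epsilon_1+\dots+\epsilon_j.$$

The operator $B_d$ acts as $\Lambda-l$ on a product of $l$ centred functions of distinct variables. Solving $B_d\psi=\lambda_d\psi/\eta$ order by order, and likewise in $r$ variables, gives

$$\psi_j=1-\beta\Lambda\mathcal E+\beta^2\gamma\Big[\sum_{i\le j}(\epsilon_i^2-\sigma^2)+\sum_{i<l\le j}\epsilon_i\epsilon_l\Big]+O(\beta^3),$$

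$$\lambda_r=(r+s)\big[1+r(r+s-\tfrac12)\sigma^2\beta^2+O(\beta^3)\big].$$

The second formula also holds with $d$ in place of $r$.

By (3) and symmetry, $j\bar n_\delta/(d-\delta)$ is a weighted average, at fixed $\mathcal E$, of

$$\frac{j\psi_j}{\Sigma_j\psi_j}=1-\beta\frac\Lambda j\mathcal E+\beta^2\Big[\Big(\frac{\Lambda^2}{j^2}-\frac\Lambda{2j}\Big)\mathcal E^2-\gamma\sigma^2\Big]+O(\beta^3).$$

On the other hand, (4) gives

$$\frac{jA_\delta n_B}{d-\delta}=\Big[1+\frac\Lambda j(e^Y-1)\Big]^{-1},\qquad Y=\beta\mathcal E+j(\Lambda-\tfrac12+r)\sigma^2\beta^2+O(\beta^3).$$

This has the same expansion with $\gamma$ replaced by $\gamma+\Lambda r$, which proves (13).

The function $\int A_\delta n_B\,d(p_\delta*g)-(d-\delta)/j$ is analytic in $\beta$ and vanishes wherever (1) holds. By (13) it is negative for small $\beta>0$. Its zeros are therefore isolated. ∎

## 6. Network Geometry with Fractional Flavor and $\beta\to\infty$

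### 6.1 Main results

In this section $s=-1/m$ with $m\ge1$. We assume that $g$ has a bounded density, also written $g$, which is continuous and positive on $[0,\epsilon_{\max})$ and zero beyond $\epsilon_{\max}\le\infty$. Uniform and exponential energies are examples. Condition (2) then holds at every temperature. The limit $t\to\infty$ is always taken first.

Let $G$ be the distribution function of $g$, and let $\chi_L$ be the indicator of $\{\epsilon_1+\dots+\epsilon_r<L\}$. Define

$$K_r(L)=m\,\chi_L\Sigma_r\chi_L,\qquad\kappa_r(L)=\|K_r(L)\|,\qquad\kappa_0=0.$$

**Theorem 4.** *There is a unique $\epsilon_F$ with $\kappa_d(\epsilon_F)=1$, and $0<\epsilon_F<\epsilon_{\max}$. As $\beta\to\infty$, we have $\mu_{d,d-1}\to\epsilon_F$. Moreover, for every $0\le\delta\le d-1$:*

*(a) on $(0,\epsilon_F)$, the function $\bar n_\delta$ converges in measure to a limit $\bar n_\delta^\infty$ that is almost everywhere finite and positive;*

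*(b) for $\epsilon>\epsilon_F$, we have $\bar n_\delta(\epsilon)\le e^{-\beta(\epsilon-\epsilon_F)+o(\beta)}$.*

A Bose–Einstein or Boltzmann law, with any amplitude and chemical potential, drops by a factor of at least $e^{\beta\Delta}$ across an energy interval of length $\Delta$. By (a), no such law describes faces of any dimension at low temperature. The table summarizes the comparison for $m\ge2$.

| Faces | Prediction of [8] | Exact law | Limit $\beta\to\infty$ |
|---|---|---|---|
| $\delta=d-1$ | Fermi–Dirac | Fermi–Dirac | step at $\epsilon_F$ |
| $\delta\le d-2$ | Bose–Einstein | Eq. (3) | positive below $\epsilon_F$, zero above |
| $\delta=0$, $d=2$ | Bose–Einstein | Bose–Fermi mixture (15) | Eq. (18) |

**Theorem 5.** *Let $d=2$ and $Q=mG/(1-mG)$. Then $\epsilon_F$ is the unique solution with $mG(\epsilon_F)<1$ of*

$$\int_0^{\epsilon_F}Q(\epsilon_F-u)\,dQ(u)=1.\tag{17}$$

*For $0<\epsilon<\epsilon_F$,*

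$$\bar n_0^\infty(\epsilon)=2m\int_0^{\epsilon_F-\epsilon}\big[1+Q(\epsilon_F-u)\big]\,dQ(u).\tag{18}$$

*For energies uniform on $[0,1]$, let $q\approx0.2785$ be the solution of $1+q+\ln q=0$. Then*

$$\epsilon_F=\frac{1-q}m,\qquad\bar n_0^\infty(\epsilon)=\frac{2m}{(1+q)^2}\left[\frac{1+q}{q+m\epsilon}+\ln\frac{1-m\epsilon}{q+m\epsilon}\right].\tag{19}$$

### 6.2 The zero-temperature operator

**Lemma 3.** *For $L>0$ and $r\ge1$ we have $\kappa_r(L)>\kappa_{r-1}(L)$. The number $\kappa_r(L)$ is a simple isolated eigenvalue of $K_r(L)$, with an eigenfunction that is almost everywhere positive on $\{\chi_L=1\}$. The function $\kappa_r$ is continuous and nondecreasing, and it is strictly increasing on $(0,\epsilon_{\max})$.*

*Proof.* For $L<L'$, the operator $K_r(L)$ is a compression of $K_r(L')$, and

$$\|(\chi_{L'}-\chi_L)E_i\|^2\le\|g\|_\infty(L'-L).\tag{20}$$

So $\kappa_r$ is nondecreasing and $K_r(L)$ is norm continuous in $L$. For $r=1$ the operator has rank one, and $\kappa_1=mG$. We continue by induction.

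Let $\varphi$ be the positive normalized ground state of $K=K_{r-1}(L)$, with eigenvalue $\kappa$. Put $\varphi_a=\chi_{L-a}\varphi$. The eigenvalue equation and (20) give $\|\varphi-\varphi_a\|^2\le Ca$. Therefore

$$(\varphi_a,(\kappa-K)\varphi_a)=(\varphi-\varphi_a,(\kappa-K)(\varphi-\varphi_a))\le C'a.$$

Fix $0<a_0<L$, and let $h(a)=1/a$ on $[a_1,a_0]$ and $0$ elsewhere. Put $\ell=\int h$. The test function $f(a,\cdot)=h(a)\varphi_a$ satisfies

$$(f,(K_r(L)-\kappa)f)\ge m\ell^2\|\varphi_{a_0}\|^2-C'\ell.$$

As $a_1\to0$ we have $\ell\to\infty$, so the right side becomes positive. This proves $\kappa_r(L)>\kappa$.

Next expand $K_r(L)^n$ in words in the $E_i$. Words containing every index have bounded kernels, so they are compact. The remaining words sum to an operator of norm at most $r\kappa^n$, as one sees by freezing an omitted variable. Hence the essential spectrum lies in $[0,\kappa]$, and $\kappa_r(L)$ is an isolated eigenvalue.

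The operator $K_r(L)^{2r}$ has an almost everywhere positive kernel on $\{\chi_L=1\}$. Indeed, one can lower all coordinates one at a time and then raise them to any target values. The Perron–Frobenius theorem gives simplicity and positivity.

Finally, suppose $\kappa_r(L)=\kappa_r(L')$ with $L<L'<\epsilon_{\max}$. The ground state at $L$ would then be a ground state at $L'$. It vanishes on a shell of positive measure, which contradicts positivity. ∎

### 6.3 The Fermi edge

*Proof of Theorem 4.* By (20), $\kappa_d(L)\to0$ as $L\to0$. If $\epsilon_{\max}<\infty$, then $\kappa_d(\epsilon_{\max})>\kappa_1(\epsilon_{\max})=m\ge1$. If $\epsilon_{\max}=\infty$, then $\kappa_d(L)\to md>1$ as $L\to\infty$. Lemma 3 now gives existence and uniqueness of $\epsilon_F$.

Write $\mu=\mu_{d,d-1}$ and $K^\beta=w^{1/2}\Sigma_dw^{1/2}$, where $w=m\,n_F(\epsilon_1+\dots+\epsilon_d;\mu)$. By (6) we have $K^\beta\le1$. By (5), the function $v_\beta=w^{-1/2}\psi$ is a positive eigenfunction with eigenvalue $1$. So $\|K^\beta\|=1$. Furthermore

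$$\|(w^{1/2}-\sqrt m\,\chi_\mu)E_i\|^2\le m\|g\|_\infty\int_{\mathbb R}|n_F(u;\mu)-1_{u<\mu}|\,du=\frac{2m\|g\|_\infty\ln2}\beta.$$

Hence $\|K^\beta-K_d(\mu)\|\to0$ and $\kappa_d(\mu)\to1$. It follows that $\mu\to\epsilon_F$, and that $K^\beta\to K_d(\epsilon_F)$ in norm.

The top eigenvalue of the limit is simple and isolated, so $v_\beta/\|v_\beta\|$ converges to its ground state. Therefore $\psi$ converges in $L^2$ to this ground state, normalized to have integral $1$, which we call $\psi^\infty$.

Thus the densities of $p_{\delta+1}$ and $p_\delta*g$ converge in $L^1$. Their limits are almost everywhere positive on $(0,\epsilon_F)$. Together with (3), this proves (a).

For (b), put $j=\delta+1$, $r=d-j$ and $\bar w=m\,n_F(\epsilon_1+\dots+\epsilon_j;\mu)$, so that $w\le\bar w$. Integrating (5) over the last $r$ variables gives $\psi_j\le\bar w\,(\Sigma_j\psi_j+r\psi_j)$. By (3),

$$\bar n_\delta(\epsilon)\le\frac{(d-\delta)\,m\,n_F(\epsilon;\mu)}{1-r\,m\,n_F(\epsilon;\mu)}$$

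whenever the denominator is positive. Since $\mu\to\epsilon_F$, this proves (b). ∎

### 6.4 Exact solution in two dimensions

*Proof of Theorem 5.* Let $\phi$ be the one-variable marginal of $\psi^\infty$, so that $\bar n_0^\infty=2\phi$. Put $\Psi(\epsilon)=\int_0^\epsilon\phi g$ and $\omega=1-mG$. A tilde denotes reflection: $\tilde f(\epsilon)=f(\epsilon_F-\epsilon)$.

We have $\Psi(0)=0$ and $\Psi(\epsilon_F)=1$. Also $\omega>0$ on $[0,\epsilon_F]$, because $mG(\epsilon_F)=\kappa_1(\epsilon_F)<\kappa_2(\epsilon_F)=1$.

The eigenvalue equation is $\psi^\infty=m\chi_{\epsilon_F}[\phi(\epsilon_1)+\phi(\epsilon_2)]$. Integrating over $\epsilon_2$ gives $\phi\,\tilde\omega=m\tilde\Psi$. Multiplying by $g$, and then reflecting, we obtain

$$\Psi'\tilde\omega=-\omega'\tilde\Psi,\qquad\tilde\Psi'\omega=-\tilde\omega'\Psi.$$

These two equations show that $\Psi\tilde\omega+\tilde\Psi\omega$ is constant. Its value at $0$ is $1$. Hence

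$$\Big(\frac\Psi\omega\Big)'=\frac{-\omega'(\tilde\Psi\omega+\Psi\tilde\omega)}{\omega^2\tilde\omega}=\frac{mg}{\omega^2\tilde\omega}=(1+\tilde Q)\,Q'.$$

Integrating from $0$ to $\epsilon_F$ and using $1/\omega=1+Q$ gives (17). The left side of (17) is strictly increasing in $\epsilon_F$, so the solution is unique. Integrating up to $\epsilon_F-\epsilon$ and using $\phi=m\tilde\Psi/\tilde\omega$ gives (18).

For uniform energies put $q=1-m\epsilon_F$. With $\omega$ as the integration variable,

$$\frac\Psi\omega=\int_\omega^1\frac{du}{u^2(1+q-u)}=\left[-\frac1{(1+q)u}+\frac1{(1+q)^2}\ln\frac u{1+q-u}\right]_{u=\omega}^{u=1}.$$

At $\omega=q$ this must equal $1/q$, which is the equation $1+q+\ln q=0$. Evaluating it at $\omega=q+m\epsilon$ and multiplying by $2m$ gives (19). ∎

## 7. Conclusions

We have determined the mean generalized degree of faces of every dimension in NGF, throughout the range (2). The Fermi–Dirac law of the $(d-1)$-faces and the power-law growth of individual faces are exact. The Bose–Einstein law of the lower faces is a high-temperature approximation, with a first correction of order $\beta^2$.

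The reason is that the neighbourhood of a face has a whole spectrum of growth rates, of which the self-consistent theory keeps one. For $d=2$ and fractional flavor, the neglected part of this spectrum is fermionic. At low temperature, for $s=-1/m$ and continuous energies, faces of all dimensions share one Fermi edge.

Some questions remain open. We have not treated temperatures at which (2) fails. For $1\le\delta\le d-2$, Theorem 2(b) needs bounded energies and leaves room for isolated exceptional temperatures. For finitely many energy levels, we exclude a freely fitted chemical potential only in the setting of Theorem 3. Finally, we do not know whether the Fermi energy has a closed form for $d\ge3$.
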